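# Rotation prevents the collapse of a dipolar Bose-Einstein condensate at any particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three-dimensional Gross-Pitaevskii equation with contact and dipole-dipole interactions is considered in a fixed cylindrical harmonic trap, at couplings that allow collapse. Conservation of angular momentum gives a criterion for existence at all times that places no restriction on the particle number $N$. The criterion is valid if and only if the ground state of the trap has positive interaction energy. For a purely dipolar gas this means any oblate trap. Under the same condition, stable states rotating with frequency $\Omega$ exist for $N$ up to order $(1-\Omega/\omega_0)^{-1}$, behind an energy barrier that is bounded below independently of $N$. The virial collapse criterion is also sharpened.

---

A trapped condensate whose interactions have an attractive part can be at best metastable. Quantum pressure holds off collapse when there are few particles, but the attraction grows faster with $N$ than this pressure does. Dipolar forces make the balance depend on the shape of the cloud. A Gaussian variational calculation suggested that a sufficiently flat trap could hold any number of dipoles [1], but numerical solution of the Gross-Pitaevskii equation (GPE) gave a finite critical number in flat traps as well [2].

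Lushnikov [3] derived analytical criteria for this problem. Collapse is certain below an energy proportional to $N$, and it is excluded when $N$ is below a critical number and the energy and kinetic energy lie in suitable ranges. The Cauchy problem was later put on a rigorous footing [4], and collapse criteria were extended to larger energies [5]. Stable local minimizers of the energy were constructed for weak traps or small $N$ [6]. Rotating states have been constructed for attractive contact interactions [7] and for dipolar gases [8], including rotation at the trap frequency. To my knowledge, all of these stability results require $N$ to be small once the trap and the couplings are fixed.

Rapid rotation suggests a way around this restriction, because it confines the gas to the lowest Landau level (LLL). Dipolar interactions in the LLL were studied with Haldane pseudopotentials in Ref. [9]. Komineas and Cooper [10] found numerically, for periodic states of a quasi-two-dimensional gas, that rotation prevents collapse at weak interaction. The physical idea used below is theirs.

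This Letter proves such a stabilization for the full three-dimensional dynamics, with no projection on the LLL and no symmetry assumption on the initial state. There are three results:

- **(A)** a collapse criterion that includes the angular momentum;
- **(B)** the main result, a criterion for existence at all times that holds for every $N$, with the exact range of traps and couplings in which it is valid;
- **(C)** stable rotating states at every $N$, with energy and angular momentum of order at most $N^2$ for large $N$.

Set $\hbar=m=\omega_0=1$, where $\omega_0$ is the radial trap frequency, and write $\mathbf r=(y,z)$ with $y=x_1+ix_2$. For dipoles along the trap axis the GPE reads

$$
i\partial_t\Psi=H\Psi+T(\Psi),\qquad H=-\tfrac12\nabla^2+\tfrac12(|y|^2+\gamma^2z^2),\qquad T(\Psi)=(U|\Psi|^2)\Psi. \tag{1}
$$

Here $U\rho=g\rho+V*\rho$ and $V=d^2(1-3z^2/|\mathbf r|^2)/|\mathbf r|^3$. The Fourier symbol of $U$ is [4]

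$$
\hat U(\mathbf k)=-A+B\,\frac{k_z^2}{|\mathbf k|^2},\qquad A=\tfrac{4\pi}{3}d^2-g,\quad B=4\pi d^2. \tag{2}
$$

Assume $d\neq0$ and $A>0$. This is the unstable regime, in which collapsing states exist at every $N$ [4]. Put $M=\sup|\hat U|$. Below, $C$ and $c$ denote positive constants that depend only on $g,d,\gamma$.

Let $\Sigma=\{\Psi\in H^1:|\mathbf r|\Psi\in L^2\}$, which embeds compactly in $L^2\cap L^4$. Each initial state in $\Sigma$ gives a unique maximal solution, continuous in $\Sigma$. This solution ends at a finite time only if $\|\nabla\Psi\|_2\to\infty$, which is what collapse means here [4]. It conserves $N=\|\Psi\|_2^2$ and

$$
E=E_K+E_P+W,\qquad W(\Psi)=\tfrac12\langle|\Psi|^2,U|\Psi|^2\rangle,
$$

where $E_K$ and $E_P$ are the kinetic and trap energies. Since $H$ and $U$ commute with rotations about the axis, $L=\langle\Psi,L_z\Psi\rangle$ is conserved too.

Let $n_\pm,n_z$ be the number operators of the two circular modes and the axial mode, and let $e_0=1+\gamma/2$. Then $H=e_0+n_++n_-+\gamma n_z$ and $L_z=n_+-n_-$. For $0\le\Omega\le1$ define

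$$
D_\Omega=H-\Omega L_z-e_0=(1-\Omega)n_++(1+\Omega)n_-+\gamma n_z\ge0. \tag{3}
$$

The quantity

$$
F_\Omega=E-\Omega L-e_0N=\langle\Psi,D_\Omega\Psi\rangle+W \tag{4}
$$

is conserved for every $\Omega$. The trap itself is static.

Consider first collapse. The virial identity [3,4] for $I=\int|\mathbf r|^2|\Psi|^2$ is

$$
\ddot I=6E-2(E_K+5E_P).
$$

The sum $E_K+5E_P$ is the energy of an oscillator with frequencies $\sqrt5\,(1,1,\gamma)$. A dilation turns this oscillator into $\sqrt5H$ and leaves $L_z$ unchanged. Since $H\ge e_0\pm L_z$, it follows that $E_K+5E_P\ge\sqrt5(e_0N+|L|)$. The positive function $I$ cannot have its second derivative bounded above by a negative constant for all $t>0$. This proves the first result.

**(A)** *The condensate collapses in finite time if*

$$
E<\frac{\sqrt5}{3}\Big[\Big(1+\frac\gamma2\Big)N+|L|\Big]. \tag{5}
$$

The corresponding threshold in Ref. [3] is $\frac{\sqrt5}{2}\min(1,\gamma)N$. The right side of (5) exceeds it unless $\gamma=1$ and $L=0$, when the two coincide.

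To exclude collapse, consider the kernel of $D_1$. This is the LLL, and it consists of the square-integrable functions

$$
u=h(y)\varphi(z),\qquad h=f(y)e^{-|y|^2/2},\qquad \varphi=(\gamma/\pi)^{1/4}e^{-\gamma z^2/2},
$$

with $f$ entire. Let $P$ be the orthogonal projector on the LLL, let $Q=1-P$, and write $\Psi=u+v$ with $u=P\Psi$ and $v=Q\Psi$. The projector commutes with every $D_\Omega$. With $\lambda=\min(2,\gamma)$, Eq. (3) gives $D_1\ge\lambda Q$ and $D_\Omega\ge\frac\lambda2Q$.

The operator $D_\Omega+e_0$ is a magnetic kinetic energy plus the nonnegative potential $\frac12(1-\Omega^2)|y|^2+\frac12\gamma^2z^2$. The diamagnetic inequality therefore gives

$$
\tfrac12\big\|\nabla|\psi|\big\|_2^2\le\langle\psi,(D_\Omega+e_0)\psi\rangle. \tag{6}
$$

Denote the energy outside the LLL by $X=\langle\Psi,D_1\Psi\rangle=\langle v,D_1v\rangle$. Then $\|v\|_2^2\le X/\lambda$. Combining (6) with the Sobolev inequality $\|v\|_4^4\le\|v\|_2\|\nabla|v|\|_2^3$ yields

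$$
\|v\|_4^4\le\lambda^{-1/2}(2+2e_0/\lambda)^{3/2}X^2. \tag{7}
$$

This estimate does not contain $N$. It remains to control the interaction inside the LLL.

Put $\sigma=|h|^2$ and $c_\varphi=\int\varphi^4dz$. Insert $k_z^2/|\mathbf k|^2=\int_0^\infty k_z^2e^{-t|\mathbf k|^2}dt$ in (2) and carry out the Gaussian integral over $k_z$. The result is

$$
\int\varphi^2\,U(\sigma\varphi^2)\,dz=c_\varphi U_2\sigma,\qquad U_2\sigma=-A\sigma+B\,\nu*\sigma, \tag{8}
$$

where

$$
\nu(y)=\int_0^\infty\frac{e^{-|y|^2/4t}}{4\pi t}\,\frac{\gamma\,dt}{(1+2\gamma t)^{3/2}}
$$

is a radial probability density on the plane. Define

$$
\theta(\gamma)=\int\nu(y)e^{-|y|^2/2}d^2y=\int_0^1\frac{\gamma\xi^2\,d\xi}{1-\xi^2+\gamma\xi^2},\qquad
\kappa=-A+B\theta=g+4\pi d^2\big[\theta(\gamma)-\tfrac13\big]. \tag{9}
$$

The second form of $\theta$ follows from the substitution $\xi=(1+2\gamma t)^{-1/2}$. The function $\theta$ has a positive derivative, increases from $0$ to $1$, and satisfies $\theta(1)=1/3$.

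The key inequality will later be needed with a weight. Let $\chi(y)=e^{-\eta|y-a|}$, with $a$ in the plane and $0\le\eta\le1$. Every LLL function satisfies

$$
\int\chi|u|^2\,U|u|^2\,d^3\mathbf r\ \ge\ (\kappa-B\eta)\int\chi|u|^4\,d^3\mathbf r. \tag{10}
$$

To prove this, write the two points in $\int\chi\sigma\,(\nu*\sigma)$ as $b\pm s/2$. Then $\chi(b+s/2)\ge\chi(b)e^{-\eta|s|/2}$, and

$$
\sigma(b+\tfrac s2)\,\sigma(b-\tfrac s2)=\big|f(b+\tfrac s2)f(b-\tfrac s2)\big|^2e^{-2|b|^2-|s|^2/2}.
$$

The product $f(b+s/2)f(b-s/2)$ is entire in $s$. The mean of its squared modulus over any circle centered at $s=0$ is therefore at least $|f(b)|^4$. Since $\nu$ is positive and radial,

$$
\int\chi\sigma\,(\nu*\sigma)\ge\int\nu(s)e^{-\eta|s|/2-|s|^2/2}d^2s\int\chi\sigma^2\ge(\theta-\eta)\int\chi\sigma^2.
$$

Together with (8), this gives (10).

For $\eta=0$, inequality (10) reads $2W(u)\ge\kappa\|u\|_4^4$. This case expresses the positivity of the higher pseudopotentials used in Ref. [9]. Equality holds for constant $f$, so $\kappa$ has the sign of the interaction energy of the trap ground state.

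Now let $\kappa>0$, and note that $\kappa\le M$. For a general $\Psi$ put $p=\|\Psi\|_4$ and $q=\|v\|_4$. Hölder's inequality gives

$$
2|W(\Psi)-W(u)|=\big|\langle|\Psi|^2-|u|^2,U(|\Psi|^2+|u|^2)\rangle\big|\le M\big[(p+q)^4-p^4\big].
$$

If $q\le\kappa p/(16M)$, the right side is at most $0.3\,\kappa p^4$, while $2W(u)\ge\kappa(p-q)^4\ge0.75\,\kappa p^4$. Otherwise $p<16Mq/\kappa$, and one uses $2W(\Psi)\ge-Mp^4$. In both cases

$$
W(\Psi)\ge\frac\kappa8\|\Psi\|_4^4-M\Big(\frac{16M}{\kappa}\Big)^4\|v\|_4^4. \tag{11}
$$

Equations (4), (7) and (11) combine into

$$
F_1\ge X-\frac{X^2}{4\varepsilon_*}+\frac\kappa8\|\Psi\|_4^4,\qquad
\varepsilon_*=\frac{\lambda^{1/2}\,(\kappa/16M)^4}{4M(2+2e_0/\lambda)^{3/2}}. \tag{12}
$$

The right side has a barrier at $X=2\varepsilon_*$ whose height $\varepsilon_*$ does not depend on $N$.

**(B)** *Let $\kappa>0$. If the initial state satisfies*

$$
E-L-e_0N<\varepsilon_*,\qquad X|_{t=0}<2\varepsilon_*, \tag{13}
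$$

*then the solution exists for all times, is bounded in $\Sigma$, and obeys $X+\frac\kappa4\|\Psi\|_4^4\le2F_1$. Conditions (13) define an open subset of $\Sigma$ that contains states of every particle number.*

*Conversely, if $\kappa\le0$, then for every $\varepsilon>0$ there is a collapsing initial state with $E-L-e_0N<0$ and $X<\varepsilon$. Thus a criterion of the form (13) is valid exactly when $\kappa>0$.*

For the first part, $X(t)$ is continuous, and by (12) it cannot reach $2\varepsilon_*$. Hence $X-X^2/4\varepsilon_*\ge X/2$, which gives the stated bound. The quantity $\langle\Psi,H\Psi\rangle=L+e_0N+X$ then stays bounded, so collapse is impossible.

To satisfy (13) at a given $N$, use the orthonormal functions $h_j=y^je^{-|y|^2/2}/\sqrt{\pi j!}$ and set

$$
u_n=\sqrt{N/n}\ \sum_{j=0}^{n-1}e^{i\alpha_j}h_j(y)\,\varphi(z).
$$

This state has $X=0$ and $L=N(n-1)/2$. Since $\sum_j|h_j|^2\le1/\pi$, the average of $|\sum e^{i\alpha_j}h_j|^4$ over the phases is at most $\frac2\pi\sum_{j<n}|h_j|^2$. Some choice of phases therefore gives $\|u_n\|_4^4\le CN^2/n$, and so

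$$
F_\Omega(u_n)\le\tfrac12(1-\Omega)N(n-1)+CN^2/n. \tag{14}
$$

For $\Omega=1$ and $n>CN^2/\varepsilon_*$, conditions (13) hold.

For the converse, take the $N$-particle ground state of the linear trap with anisotropy $\beta=\gamma-N^{-3/4}$ in place of $\gamma$. It has $L=0$ and

$$
X=\frac{N(\gamma-\beta)^2}{4\beta}=O(N^{-1/2}),\qquad
W=\frac{\beta^{1/2}\kappa(\beta)N^2}{2(2\pi)^{3/2}}\le-cN^{5/4},
$$

where the last inequality uses $\kappa(\gamma)\le0$ and $\theta'>0$. For large $N$, both $F_1=X+W$ and $E=e_0N+X+W$ are negative. The state then collapses by (A). This completes the proof of (B).

By (9), the condition $\kappa>0$ holds on a nonempty interval of unstable couplings in every trap:

$$
\tfrac{4\pi}{3}d^2\,[1-3\theta(\gamma)]<g<\tfrac{4\pi}{3}d^2.
$$

For $g=0$, the case compared with variational theory in Ref. [3], it reduces to $\gamma>1$. For any $g>-\frac{8\pi}{3}d^2$, it holds in all sufficiently flat traps. Results (A) and (B) also bracket the collapse threshold. At the values of $N$ and $L$ of a state satisfying (13), the least energy of a non-collapsing state lies between $\frac{\sqrt5}{3}(e_0N+|L|)$ and $e_0N+L+\varepsilon_*$.

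The examples $u_n$ need $L$ of order $N^3$, because (13) makes the total interaction energy small. It is enough for the density to be small locally, and this lowers $L$ to order $N^2$.

**(C)** *Let $\kappa>0$. There are constants $c_0,\delta>0$, depending only on $g,d,\gamma$, such that the following holds whenever*

$$
0<1-\Omega\le\frac{c_0}{N+1}. \tag{15}
$$

*Among states with $N$ particles, $F_\Omega$ has a nonempty compact set $\mathcal M$ of local minimizers, with a common value $F_{\min}$. They generate rigidly rotating solutions of (1), and $\mathcal M$ is orbitally stable in $\Sigma$. The set $\mathcal M$ lies inside a region $\mathcal O$ on whose boundary $F_\Omega\ge F_{\min}+\delta^2/2$. Every initial state in $\mathcal O$ with $F_\Omega<F_{\min}+\delta^2/2$ gives a bounded solution for all times. When equality holds in (15), the minimizers have $E,|L|\le CN(N+1)$.*

The proof rests on estimates that are uniform in $N$ and $\Omega$. They use exponential weights in the manner of Combes and Thomas [11]. Related uniform bounds in the LLL appear in the theory of superconductors near the second critical field [12].

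Divide space into columns $Z_j=(j+[0,1)^2)\times\mathbb R$, $j\in\mathbb Z^2$, and set

$$
\|\psi\|_{p,*}=\sup_j\|\psi\|_{L^p(Z_j)},\qquad \|\psi\|_*=\|\psi\|_{2,*}+\|\psi\|_{4,*}.
$$

For $\Omega<1$, the space $Q\Sigma$ is a Hilbert space with norm $[v]=\langle v,D_\Omega v\rangle^{1/2}$. By (6), $\||v|\|_{H^1}\le C[v]$. The Sobolev inequality in each column then gives

$$
\|v\|_*\le C[v],\qquad \|v\|_4^4\le\|v\|_{4,*}^2\sum_j\|v\|_{L^4(Z_j)}^2\le C\|v\|_*^2[v]^2. \tag{16}
$$

For $|j-l|\ge3$ and $\mathbf r'\in Z_l$, one has $\|V(\cdot-\mathbf r')\|_{L^2(Z_j)}\le C|j-l|^{-5/2}$, which is summable over $l$. For the remaining columns, use the boundedness of $U$ on $L^2$. Thus $\|U\rho\|_{2,*}\le C(\|\rho\|_{1,*}+\|\rho\|_{2,*})$, and Hölder's inequality yields

$$
\|T(\psi)-T(\psi')\|_{4/3,*}\le C(\|\psi\|_*+\|\psi'\|_*)^2\|\psi-\psi'\|_*. \tag{17}
$$

The kernel of $P$ has modulus $\pi^{-1}e^{-|y-y'|^2/2}\varphi(z)\varphi(z')$. Hence $P$ and $Q$ are bounded in every $L^p$ and in every norm $\|\cdot\|_{p,*}$. Put $J(y)=\pi^{-1}|y|e^{|y|-|y|^2/2}$. For $\zeta=\chi$ or $\zeta=\chi^{1/2}$, the kernels of $P-\zeta P\zeta^{-1}$ and $P-\zeta^{-1}P\zeta$ are bounded in modulus by

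$$
\eta\,J(y-y')\varphi(z)\varphi(z'). \tag{18}
$$

Finally, integration by parts gives

$$
\operatorname{Re}\langle\chi\psi,D_\Omega\psi\rangle=\langle\chi^{1/2}\psi,D_\Omega\chi^{1/2}\psi\rangle-\frac{\eta^2}{8}\|\chi^{1/2}\psi\|_2^2. \tag{19}
$$

The first estimate concerns the part outside the LLL. If $w\in Q\Sigma$ solves $D_\Omega w=Q(f_1+f_2)$ with $f_1\in L^2$ and $f_2\in L^{4/3}$, then

$$
\|w\|_*\le C\big(\|f_1\|_{2,*}+\|f_2\|_{4/3,*}\big). \tag{20}
$$

To see this, let $\tilde w=\chi^{1/2}w$. Since $Pw=0$, the bound (18) gives $\|P\tilde w\|_2\le C\eta\|\tilde w\|_2$. Fix $\eta>0$ so small that $\|Q\tilde w\|_2^2\ge\frac12\|\tilde w\|_2^2$ and $\eta^2\le\lambda$. Then $\langle\tilde w,D_\Omega\tilde w\rangle\ge\frac\lambda4\|\tilde w\|_2^2$, so (19) and (6) imply

$$
c\,\big\||\tilde w|\big\|_{H^1}^2\le\operatorname{Re}\langle\chi w,D_\Omega w\rangle
\le\Big(\sum_j\sup_{Z_j}\chi^{1/2}\Big)\big(\|\tilde w\|_2\|Qf_1\|_{2,*}+\|\tilde w\|_4\|Qf_2\|_{4/3,*}\big).
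$$

The sum is bounded uniformly in the center $a$ of the weight. Applying the Sobolev inequality and letting $a$ range over $\mathbb Z^2$ gives (20).

The second estimate concerns the LLL part. If $u\in P\Sigma$ and $v\in Q\Sigma$ satisfy $D_\Omega u+PT(u+v)=\mu u$ with $\mu$ real, then

$$
\|u\|_*\le C\Big(\|v\|_*+\sqrt{|\mu|+1-\Omega}\,\Big). \tag{21}
$$

To see this, pair the equation with $\chi u$. On the LLL, $D_\Omega u=(1-\Omega)D_0u$, so (19) gives $\operatorname{Re}\langle\chi u,D_\Omega u\rangle\ge-(1-\Omega)\int\chi|u|^2$. Using (17) to remove $v$ from the nonlinear term, one finds

$$
\operatorname{Re}\langle P\chi u,T(u)\rangle\le C_\eta\Big[(|\mu|+1-\Omega)\|u\|_*^2+\|u\|_*\|v\|_*(\|u\|_*+\|v\|_*)^2\Big]. \tag{22}
$$

Let $S=\sup_a\int\chi|h|^4d^2y$. This is finite, and $\|u\|_*^4\le CS$. By (18), $P\chi u=\chi u+r(y)\varphi(z)$ with $|r|\le\eta\chi\,(J*|h|)$.

The family of weights is invariant under translations, so Minkowski's inequality gives

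$$
\int\chi\,(J*|h|)^4\le\|J\|_1^4S,\qquad \int\chi|U_2\sigma|^2\le(A+B)^2S.
$$

By (8), (10) and Hölder's inequality, the left side of (22) is therefore at least

$$
c_\varphi\Big[(\kappa-B\eta)\int\chi|h|^4d^2y-\eta(A+B)\|J\|_1S\Big].
$$

Fix $\eta\in(0,1]$ with $\eta\,[B+(A+B)\|J\|_1]\le\kappa/2$, and take the supremum over $a$. This shows that $c\|u\|_*^4$ is bounded by the right side of (22). Young's inequality now gives (21).

The region $\mathcal O$ can now be constructed. Let $\delta>0$ be small, to be fixed in terms of $g,d,\gamma$ only, and take $c_0=\delta^4$. The set $\mathcal K=\{w\in Q\Sigma:\|w\|_*\le\delta\}$ is closed and convex. Let $\Pi v$ be the point of $\mathcal K$ nearest to $v$ in the norm $[\,\cdot\,]$, and define

$$
Y(\Psi)=[v-\Pi v]^2,\qquad \mathcal O=\{\Psi\in\Sigma:\|\Psi\|_2^2=N,\ Y\le\delta^2\},\qquad G=F_\Omega-\tfrac12Y.
$$

As the squared distance to a convex set containing zero, $Y$ is convex and continuously differentiable, with gradient $2D_\Omega(v-\Pi v)$, and $Y\le[v]^2$. The difference

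$$
[v]^2-Y=\sup_{w\in\mathcal K}\big(2\operatorname{Re}\langle v,D_\Omega w\rangle-[w]^2\big)
$$

is also convex. With the compact embedding of $\Sigma$, these facts show that $\mathcal O$ is weakly sequentially closed and that $G$ is weakly lower semicontinuous.

On $\mathcal O$, the first inequality in (16) gives $\|v\|_*\le C\delta$. For small $\delta$, Eq. (11) and the second inequality in (16) then imply

$$
G\ge\tfrac14\langle\Psi,D_\Omega\Psi\rangle+\tfrac\kappa8\|\Psi\|_4^4\qquad\text{on }\mathcal O. \tag{23}
$$

Since $D_\Omega\ge(1-\Omega)(H-e_0)$, minimizing sequences are bounded in $\Sigma$. Hence $G$ has a minimizer $\Psi=u+v$ in $\mathcal O$.

Put $\tau=\sqrt{(N+1)(1-\Omega)}$, so that $\tau\le\delta^2$. The state $u_n$ with $n=\lceil\sqrt{N/(1-\Omega)}\,\rceil$ lies in $\mathcal O$ and has $Y=0$. Comparing with it, (14) and (23) give

$$
\langle\Psi,D_\Omega\Psi\rangle+\|\Psi\|_4^4\le CN\tau. \tag{24}
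$$

In particular $\|v\|_2^2\le CN\tau$, so $\|u\|_2^2\ge N/2$ for small $\delta$.

If the constraint $Y\le\delta^2$ is active, its gradient is nonzero and has no LLL component. It is therefore independent of the gradient of $N$, and the Lagrange multiplier rule applies. The multiplier of the inequality constraint is nonnegative, so in all cases

$$
D_\Omega\Psi+T(\Psi)+\alpha D_\Omega(v-\Pi v)=\mu\Psi,\qquad \alpha\ge-\tfrac12. \tag{25}
$$

The LLL part of (25) is $D_\Omega u+PT(\Psi)=\mu u$. Pairing it with $u$ and using (24) gives

$$
|\mu|\,\|u\|_2^2\le\langle u,D_\Omega u\rangle+M\|\Psi\|_4^3\|u\|_4\le CN\tau.
$$

Thus $|\mu|\le C\delta^2$, and (21) yields $\|u\|_*\le C\delta$.

The remaining part of (25) is

$$
D_\Omega w=Q\big(\mu v-T(\Psi)\big),\qquad w=\Pi v+(1+\alpha)(v-\Pi v).
$$

By (17) and (20), $\|w\|_*\le C\delta^3$. Fix $\delta$ so small that this is at most $\delta$, so that $w\in\mathcal K$. The defining property of the nearest point then gives

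$$
0\ge\operatorname{Re}\langle v-\Pi v,D_\Omega(w-\Pi v)\rangle=(1+\alpha)Y.
$$

Hence $Y=0$ at the minimizer. Writing $F_{\min}$ for the minimum of $G$, one obtains

$$
F_\Omega\ge F_{\min}+\tfrac12Y\qquad\text{on }\mathcal O, \tag{26}
$$

and the value $F_{\min}$ is attained by $F_\Omega$.

The assertions of (C) follow from (26). Let $\mathcal M$ be the set of minimizers of $F_\Omega$ in $\mathcal O$. They have $Y=0$, so they are interior points and hence local minimizers. Each solves $D_\Omega\Psi+T(\Psi)=\mu\Psi$, so $e^{-i(\mu+e_0)t}e^{-i\Omega tL_z}\Psi$ solves (1). When equality holds in (15), the bound (24) gives $\langle\Psi,(H-e_0)\Psi\rangle\le CN(N+1)$, which implies the bounds on $E$ and $L$.

On the boundary of $\mathcal O$ one has $Y=\delta^2$, so (26) gives the barrier $\delta^2/2$. A solution that starts in $\mathcal O$ below this barrier cannot leave $\mathcal O$. By (23) it stays bounded in $\Sigma$.

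Orbital stability follows by the argument of Cazenave and Lions [13]. A minimizing sequence for $F_\Omega$ in $\mathcal O$ has a weakly convergent subsequence. Along it $W$ converges, so the quadratic part of $F_\Omega$ converges as well, and the convergence is strong. In particular, $\mathcal M$ is compact.

Suppose now that solutions starting ever closer to $\mathcal M$ reached a fixed small distance from it, chosen so that $Y<\delta^2/2$ within that distance. The states at those times, normalized to $N$ particles, would form a minimizing sequence in $\mathcal O$ that stays away from $\mathcal M$. This is impossible, and (C) is proved.

In conclusion, within the GPE the critical particle number for long-time existence can be removed by giving the condensate angular momentum, provided the trap ground state has positive interaction energy. This condition is exact for criterion (13), although its failure does not mean that every large condensate collapses. The constants $\varepsilon_*$, $c_0$ and $\delta$ have not been optimized. It remains open whether stable states exist for $N$ much larger than $(1-\Omega)^{-1}$, and whether the factor $\sqrt5/3$ in (5) can be raised to $1$ at large angular momentum.

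---

[1] L. Santos, G. V. Shlyapnikov, P. Zoller, and M. Lewenstein, Phys. Rev. Lett. **85**, 1791 (2000).

[2] S. Ronen, D. C. E. Bortolotti, and J. L. Bohn, Phys. Rev. Lett. **98**, 030406 (2007).

[3] P. M. Lushnikov, Phys. Rev. A **66**, 051601(R) (2002); arXiv:cond-mat/0208312.

[4] R. Carles, P. A. Markowich, and C. Sparber, Nonlinearity **21**, 2569 (2008); arXiv:0805.0716, Secs. 2–5.

[5] Y. Gao and Z. Wang, J. Math. Phys. **60**, 121501 (2019).

[6] J. Bellazzini and L. Jeanjean, SIAM J. Math. Anal. **48**, 2028 (2016); arXiv:1410.4767.

[7] A. H. Ardila and H. Hajaiej, arXiv:2008.09907; X. Luo and T. Yang, arXiv:2008.10811; V. D. Dinh, arXiv:2201.02682; T. Gou and X. Shen, arXiv:2502.19134.

[8] M.-H. Wu, S. Yu, and C.-L. Tang, arXiv:2412.09890.

[9] N. R. Cooper, E. H. Rezayi, and S. H. Simon, Phys. Rev. Lett. **95**, 200402 (2005); arXiv:cond-mat/0505759.

[10] S. Komineas and N. R. Cooper, Phys. Rev. A **75**, 023623 (2007); arXiv:cond-mat/0610702.

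[11] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[12] S. Fournais and B. Helffer, J. Eur. Math. Soc. **12**, 461 (2010).

[13] T. Cazenave and P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
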